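\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\title{Failure of Payne's inequality for Stokes eigenvalues\\
of annular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a simply connected planar domain, Payne's buckling conjecture says
that the $k$th Stokes eigenvalue is at least the $(k+1)$st Dirichlet
eigenvalue. Payne proved the case $k=1$. We show that this comparison
is false for general domains: it fails at $k=1$ on explicit
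real-analytic domains with one hole. For every $k$, there is a planar
domain with $k$ holes on which it fails at each of the first $k$
indices. In higher dimensions the same happens on contractible domains.
A rotational symmetry of order at least three restores the planar
inequality at $k=1$ for any number of holes. The conjecture for the
clamped plate itself remains open.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The Stokes eigenvalues of a container are the decay rates of slow
viscous flow inside it, and the Dirichlet eigenvalues are the decay
rates of heat. Comparing the two sequences measures the cost of
incompressibility.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz
boundary. The Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$
and the Stokes eigenvalues $\sigma_1\le\sigma_2\le\cdots$ are the
min--max values of $\int|\nabla u|^2/\int|u|^2$ on
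\[
 H_0^1(\Omega)\qquad\text{and}\qquad
 \mathcal V(\Omega)=\{U\in H_0^1(\Omega;\R^d):\dv U=0\},
\]
respectively. The buckling eigenvalues $\Lambda_k$ of the clamped plate
are the min--max values of $\int|\Delta\psi|^2/\int|\nabla\psi|^2$ on
$H_0^2(\Omega)$. A domain is always connected.

For planar domains, Payne~\cite{Payne} proved that
$\lambda_2\le\Lambda_1$ and conjectured that
$\lambda_{k+1}\le\Lambda_k$ for every $k$; see
also~\cite{Friedlander}. If $\Omega\subset\R^2$ is simply connected,
the map $\psi\mapsto\nabla^\perp\psi$ identifies $H_0^2(\Omega)$ with
$\mathcal V(\Omega)$. Then $\Lambda_k=\sigma_k$, and the conjecture
takes the form
\begin{equation}\label{eq:payne}
 \lambda_{k+1}(\Omega)\le\sigma_k(\Omega),\qquad k\ge1.
\end{equation}
When $\Omega$ has holes, a stream function may take a different
constant value on each boundary component. Only the inequality
$\sigma_k\le\Lambda_k$ survives, and \eqref{eq:payne} becomes a separate
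and stronger statement. This paper decides whether it holds on all
domains.

The closest earlier result is Kelliher's planar inequality
$\lambda_k<\sigma_k$~\cite{Kelliher}, which \eqref{eq:payne} would
improve by one index. The simplest examples with a hole support the
improvement: every circular annulus has $\lambda_2=\sigma_1$, just as
the disk does. In the negative direction, Buoso and
Lotoreichik~\cite{BL} recently showed that the buckling inequality fails
on certain flat and hyperbolic cylinders and on round hemispheres.
Those examples are not Euclidean domains.

We obtain Euclidean counterexamples to \eqref{eq:payne} by varying the
width of a thin annulus. For the Dirichlet problem, the variation acts
as a potential $V$ on the circle. This reduction is well known; see
Duclos and Exner~\cite{DE} for curved tubes and Friedlander and
Solomyak~\cite{FS} for strips of variable width. An incompressible flow
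responds differently. It carries the same flux through every
cross-section, so its energy sees only the mean of $V$. It therefore
suffices to find a potential of mean zero that raises the second
periodic eigenvalue.

Write $\T=\R/2\pi\mathbb Z$ and
$\mean f=(2\pi)^{-1}\int_\T f\dd\theta$. For $0<t<1$, put
\begin{equation}\label{eq:potential}
 P_t(\theta)=\frac{1-t^2}{1-2t\cos\theta+t^2},\qquad
 V_t(\theta)=\frac34\left(\frac{1+t^2}{1-t^2}-P_t(\theta)^2\right).
\end{equation}

\begin{theorem}[Failure with one hole]\label{thm:one}
Fix $0<t<1$. For small $\eps>0$, define in polar coordinates
\[
 \Omega_\eps=\left\{(r,\theta):\ |r-1|<
 \eps\left(1+\frac{4\eps^2}{\pi^2}V_t(\theta)\right)^{-1/2}\right\}.
\]
This is a doubly connected domain with real-analytic boundary, and
\[
 \lim_{\eps\downarrow0}
 \bigl(\lambda_2(\Omega_\eps)-\sigma_1(\Omega_\eps)\bigr)
 =\frac{3t^2}{2(1-t^2)}>0.
\]
\end{theorem}

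\begin{theorem}[Failure at any number of initial indices]
\label{thm:many}
Let $d\ge2$ and $k\ge1$. There is a bounded smooth domain
$\Omega\subset\R^d$ on which
\begin{equation}\label{eq:interlace}
 \lambda_1<\sigma_1<\lambda_2<\sigma_2<\cdots
 <\lambda_k<\sigma_k<\lambda_{k+1}.
\end{equation}
For $d=2$ it can be chosen with exactly $k$ holes. For $d\ge3$ it can
be chosen contractible.
\end{theorem}

In particular, among all planar domains there is no index at which
Kelliher's inequality can be improved to \eqref{eq:payne}. The next
result shows that a counterexample at the first index can have very
little symmetry.

\begin{theorem}[Rotationally symmetric domains]\label{thm:symmetric}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain that is invariant
under a rotation through $2\pi/m$, where $m\ge3$ is an integer. Then
$\lambda_2(\Omega)\le\sigma_1(\Omega)$. Equality holds for disks and
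circular annuli.
\end{theorem}

These results settle the Stokes form \eqref{eq:payne} on general
domains. They do not settle Payne's original conjecture. The flows that
violate \eqref{eq:payne} have nonzero flux around a hole, so they do not
come from clamped stream functions.

Section~\ref{sec:rings} sets up thin rings in every dimension and
recalls the Dirichlet limit. Section~\ref{sec:stokes} computes the
Stokes limit. Section~\ref{sec:failure} proves
Theorems~\ref{thm:one} and~\ref{thm:many}, and
Section~\ref{sec:symmetry} proves Theorem~\ref{thm:symmetric}. The two
identities needed for $P_t$ are checked in Appendix~\ref{sec:poisson}.

\section{Preliminaries and thin rings}\label{sec:rings}

\subsection{The ring family and its limiting eigenvalues}

Put $n=d-1$, and let $B$ be the unit ball of $\R^n$. Let $\mu$ be its
first Dirichlet eigenvalue, with eigenfunction $\chi>0$ normalized in
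$L^2(B)$. For $d=2$ we have $B=(-1,1)$ and $\mu=\pi^2/4$. Use the
coordinates
\[
 x=(r\cos\theta,r\sin\theta,z),\qquad z\in\R^{d-2},\qquad
 w=(r-1,z)\in\R^n.
\]
The unit angular field $\tau(\theta)=(-\sin\theta,\cos\theta,0)$ and the
gradients $\nabla w_1,\dots,\nabla w_n$ form an orthonormal frame that
depends only on $\theta$.

Fix a smooth real function $V$ on $\T$. For small $\eps>0$, set
\begin{equation}\label{eq:ring}
 a(\theta)=\left(1+\frac{\eps^2V(\theta)}{\mu}\right)^{-1/2},\qquad
 b=\frac{a'}a,\qquad
 \Omega_\eps=\{|w|<\eps a(\theta)\}.
\end{equation}
The functions $a-1$ and $b$ are $O(\eps^2)$, as is each of their
derivatives. Constants below may depend on $V$ and $d$, but not on
$\eps$. Let $e_1(V)\le e_2(V)\le\cdots$ be the eigenvalues of
$-\mathrm d^2/\mathrm d\theta^2+V$ on $\T$.

\begin{proposition}\label{prop:limits}
As $\eps\downarrow0$,
\begin{align}
 \lambda_j(\Omega_\eps)-\mu\eps^{-2}
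   &\longrightarrow e_j(V)-\tfrac14\qquad(j\ge1),\label{eq:Dlimit}\\
 \sigma_1(\Omega_\eps)-\mu\eps^{-2}
   &\longrightarrow\mean V+\tfrac34,\label{eq:Slimit}\\
 \sigma_2(\Omega_\eps)-\mu\eps^{-2}
   &\longrightarrow+\infty.\label{eq:S2limit}
\end{align}
\end{proposition}

The first limit is of the standard type found in~\cite{DE,FS}. We prove
it here because the same lemma gives the two Stokes limits in
Section~\ref{sec:stokes}.

\subsection{The rescaled form and the Dirichlet limit}

Associate with a function $u$ on $\Omega_\eps$ the function $v$ on
$\T\times B$ given by
\begin{equation}\label{eq:rescale}
 u=r^{-1/2}(\eps a)^{-n/2}v(\theta,y),\qquad
 y=\frac w{\eps a(\theta)},\qquad r=1+\eps ay_1.
\end{equation}
Since $\mathrm dx=r(\eps a)^n\dd\theta\dd y$, this correspondence
preserves $L^2$ inner products. It maps $H_0^1(\Omega_\eps)$ onto
$H_0^1(\T\times B)$. With $\tilde u=r^{1/2}u$, integration by parts in
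$r$ gives
\[
 \int_{\Omega_\eps}|\nabla u|^2\dd x
 =\iint\left(|\nabla_w\tilde u|^2+\frac{|\partial_\theta\tilde u|^2}{r^2}
 -\frac{\tilde u^2}{4r^2}\right)\dd\theta\dd w.
\]
Write $Dv=y\cdot\nabla_yv+\frac n2v$. The choice of $a$ gives
$\mu(\eps a)^{-2}=\mu\eps^{-2}+V$. Hence
$\int|\nabla u|^2-\mu\eps^{-2}\int u^2$ equals
\begin{equation}\label{eq:form}
 q_\eps[v]=\iint_{\T\times B}\left(
 \frac{|\nabla_yv|^2-\mu v^2}{\eps^2a^2}
 +\frac{|\partial_\theta v-bDv|^2}{r^2}
 +\Bigl(V-\frac1{4r^2}\Bigr)v^2\right)\dd\theta\dd y.
\end{equation}
The limiting form is
\[
 q_0[f]=\int_\T\left(|f'|^2+\bigl(V-\tfrac14\bigr)|f|^2\right)\dd\theta.
\]
For vector fields we apply \eqref{eq:rescale} to each Cartesian
component and add the resulting forms.

\begin{lemma}\label{lem:compact}
The following statements hold, as $\eps\downarrow0$, for scalar or
vector-valued $v_\eps\in H_0^1(\T\times B)$.
\begin{enumerate}
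\item[(a)] If $\|v_\eps\|_{L^2}$ and $q_\eps[v_\eps]$ are bounded above,
then a subsequence converges in $L^2$ to $\chi(y)f(\theta)$ for some
$f\in H^1(\T)$. Along that subsequence,
$q_0[f]\le\liminf q_\eps[v_\eps]$.
\item[(b)] If $f\in H^1(\T)$ and $\|v_\eps-\chi f\|_{H^1}=o(\eps)$,
then $q_\eps[v_\eps]\to q_0[f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first term in \eqref{eq:form} has nonnegative integral over each
cross-section, and the second term is nonnegative. In (a), the integral
of the third term is bounded. It follows that
\[
 \iint\bigl(|\nabla_yv_\eps|^2-\mu|v_\eps|^2\bigr)\le C\eps^2,\qquad
 \|\partial_\theta v_\eps-bDv_\eps\|_{L^2}\le C.
\]
The first estimate bounds $\nabla_yv_\eps$ in $L^2$, so
$bDv_\eps\to0$. The second then bounds $\partial_\theta v_\eps$. By
Rellich's theorem, a subsequence converges weakly in $H_0^1$ and
strongly in $L^2$ to some $v$. The limit satisfies
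$\iint(|\nabla_yv|^2-\mu|v|^2)\le0$. Since $\mu$ is simple,
$v=\chi f$ with $f\in H^1(\T)$. Now drop the first term in
\eqref{eq:form}. Weak lower semicontinuity and the uniform convergence
$r\to1$ give the inequality in (a).

For (b), write $v_\eps=\chi f+\rho_\eps$. The eigenvalue equation for
$\chi$ shows that, for almost every $\theta$,
\[
 \int_B\bigl(|\nabla_yv_\eps|^2-\mu|v_\eps|^2\bigr)\dd y
 =\int_B\bigl(|\nabla_y\rho_\eps|^2-\mu|\rho_\eps|^2\bigr)\dd y.
\]
The first term in \eqref{eq:form} therefore contributes $o(1)$. The sum
of the other two converges to $q_0[f]$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Dlimit}]
Use the trial functions $\chi f$, with $f$ in the span of the first $j$
periodic eigenfunctions. On this finite-dimensional space,
Lemma~\ref{lem:compact}(b) gives $q_\eps\to q_0$ uniformly on the unit
sphere. Thus
$\limsup(\lambda_j-\mu\eps^{-2})\le e_j(V)-\frac14$.

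Let $\ell$ be the corresponding lower limit, and pass to a sequence
that realizes it. By Lemma~\ref{lem:compact}(a), the first $j$ rescaled
orthonormal Dirichlet eigenfunctions converge along a subsequence to
$\chi f_1,\dots,\chi f_j$, with $f_1,\dots,f_j$ orthonormal. Applying
the same lemma to a fixed linear combination gives
$q_0[f]\le\ell\|f\|^2$ for every $f$ in their span. Hence
$e_j(V)-\frac14\le\ell$.
\end{proof}

\section{The Stokes limit}\label{sec:stokes}

\subsection{A trial field with constant flux}

Write a vector field as $U=A\tau+\sum_{i=1}^nC_i\nabla w_i$. In the
coordinates $(\theta,w)$,
\begin{equation}\label{eq:div}
 r\dv U=\partial_\theta A+\dv_w(rC).
\end{equation}
We carry one fixed profile around the ring and rescale it so that its
flux is constant. Put $g(y)=(1+\eps y_1)^{-1/2}\chi(y)$ and define
\begin{equation}\label{eq:trial}
 A(\theta,w)=\eps^{-n/2}a(\theta)^{-n}
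       g\Bigl(\frac w{\eps a(\theta)}\Bigr),\qquad
 C(\theta,w)=\frac{b(\theta)}r\,A(\theta,w)\,w.
\end{equation}

\begin{lemma}\label{lem:trial}
The field \eqref{eq:trial} belongs to $\mathcal V(\Omega_\eps)$. Its
Rayleigh quotient is $\mu\eps^{-2}+\mean V+\frac34+o(1)$.
\end{lemma}

\begin{proof}
The field is smooth on $\overline{\Omega_\eps}$ and vanishes on the
boundary. Differentiating at fixed $w$ gives
\[
 \partial_\theta A=-b\,(nA+w\cdot\nabla_wA)=-\dv_w(bAw),
\]
so $\dv U=0$ by \eqref{eq:div}. Under \eqref{eq:rescale}, the field
becomes
\[
 v_\eps=a^{-n/2}\left(\frac{1+\eps ay_1}{1+\eps y_1}\right)^{1/2}
 \chi(y)\left(\tau+\frac{\eps ab}r\sum_{i=1}^ny_i\nabla w_i\right).
\]
Since $a-1$ and $b$ are $O(\eps^2)$ in $C^1(\T)$, we have
$v_\eps=\chi\tau+O(\eps^2)$ in $C^1(\T\times\overline B)$. Also
$|\tau|=|\tau'|=1$. Lemma~\ref{lem:compact}(b) therefore gives
\[
 \frac{q_\eps[v_\eps]}{\|v_\eps\|_{L^2}^2}\longrightarrow
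 \frac{q_0[\tau]}{2\pi}=1+\mean V-\frac14.\qedhere
\]
\end{proof}

\subsection{Rigidity of flows with bounded excess energy}

\begin{lemma}\label{lem:rigid}
Suppose that $U_\eps\in\mathcal V(\Omega_\eps)$ and that the rescaled
fields $v_\eps$ converge in $L^2$ to $\chi(y)F(\theta)$. Then $F$ is a
constant multiple of $\tau$.
\end{lemma}

\begin{proof}
For every $\Phi$ that is smooth on $\overline{\Omega_\eps}$, we have
$\int U_\eps\cdot\nabla\Phi\dd x=0$. In rescaled variables, this reads
\[
 \iint r^{1/2}a^{n/2}\,v_\eps\cdot\nabla\Phi\dd\theta\dd y=0,
\]
where $\nabla$ is still the Euclidean gradient. Let $h$ be smooth on
$\T$, and note that $\int_B\chi>0$.

For $\Phi=h(\theta)w_i$, we have $\nabla\Phi=h\nabla w_i+O(\eps)$. In the
limit, $\int_\T hF\cdot\nabla w_i\dd\theta=0$. Thus $F$ is parallel to
$\tau$. For $\Phi=h(\theta)$, we have $\nabla\Phi=h'\tau/r$. In the
limit, $\int_\T h'F\cdot\tau\dd\theta=0$. Thus $F\cdot\tau$ is constant.
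\end{proof}

\begin{proof}[Proof of \eqref{eq:Slimit} and \eqref{eq:S2limit}]
Lemma~\ref{lem:trial} gives the upper bound in \eqref{eq:Slimit}. For
the lower bound, take normalized first Stokes eigenfields along a
sequence realizing the lower limit. By Lemmas~\ref{lem:compact}(a)
and~\ref{lem:rigid}, their rescalings converge along a subsequence to
$\pm(2\pi)^{-1/2}\chi\tau$. The lower limit is therefore at least
$q_0[\tau]/2\pi=\mean V+\frac34$.

Suppose that $\sigma_2-\mu\eps^{-2}$ were bounded along a sequence. The
same lemmas, applied to the first two eigenfields, would produce two
orthonormal multiples of $\chi\tau$. This is impossible, which completes
the proof of Proposition~\ref{prop:limits}.
\end{proof}

\section{Explicit failure of the Payne comparison}\label{sec:failure}

\subsection{A potential that raises the second eigenvalue}

By Proposition~\ref{prop:limits},
\begin{equation}\label{eq:difference}
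 \lambda_2(\Omega_\eps)-\sigma_1(\Omega_\eps)
 \longrightarrow e_2(V)-\mean V-1.
\end{equation}
On the unit sphere $S^m$ with $m\ge2$, El Soufi and Ilias~\cite{EI}
proved that the second eigenvalue of $-\Delta+V$ is at most $m$ plus the
mean of $V$. The analogous bound is false on the circle. We show this
by a classical device, the Liouville substitution in the
amplitude--phase form of Ermakov and Pinney~\cite{Pinney}, applied to a
M\"obius transformation of the circle.

\begin{lemma}\label{lem:hill}
For $0<t<1$, the potential \eqref{eq:potential} satisfies
\[
 \mean{V_t}=0,\qquad e_1(V_t)\le0,\qquad
 e_2(V_t)=e_3(V_t)=1+\frac{3t^2}{2(1-t^2)}.
\]
\end{lemma}

\begin{proof}
The mean vanishes by Lemma~\ref{lem:poisson}, and the constant trial
function then gives $e_1\le0$. Put
\[
 P=P_t,\qquad s=P^{-1/2},\qquad
 E=\frac14+\frac34\cdot\frac{1+t^2}{1-t^2}=1+\frac{3t^2}{2(1-t^2)}.
\]
Then $E-V_t=\frac14+\frac34s^{-4}$. Lemma~\ref{lem:poisson} gives
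\begin{equation}\label{eq:ermakov}
 ss''+(E-V_t)s^2=\tfrac14(s^{-2}-s^2)+\tfrac14s^2+\tfrac34s^{-2}=P.
\end{equation}
Since $P>0$ and $\mean P=1$, the primitive
$\varphi(\theta)=\int_0^\theta P$ is a diffeomorphism of $\T$. Hence the
substitution $f(\theta)=s(\theta)h(\varphi(\theta))$ is a linear
bijection of $H^1(\T)$. Integrating the cross term by parts and using
\eqref{eq:ermakov}, we obtain
\begin{align*}
 \int_\T\bigl(f'^2+(V_t-E)f^2\bigr)\dd\theta
 &=\int_\T\Bigl(s^2P^2h'(\varphi)^2
       -\bigl(ss''+(E-V_t)s^2\bigr)h(\varphi)^2\Bigr)\dd\theta\\
 &=\int_\T\bigl(h'(\varphi)^2-h(\varphi)^2\bigr)\dd\varphi.
\end{align*}
The last form has negative index one and a two-dimensional kernel. So
exactly one eigenvalue lies below $E$, and $E$ has multiplicity two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The domain in the theorem is \eqref{eq:ring} with $d=2$ and $V=V_t$. For
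small $\eps$, it is bounded by the two disjoint real-analytic curves
$r=1\pm\eps a(\theta)$. The limit follows from \eqref{eq:difference} and
Lemma~\ref{lem:hill}.
\end{proof}

With $V=V_t$, Proposition~\ref{prop:limits} and Lemma~\ref{lem:hill}
give more. In every dimension $d\ge2$, the rings satisfy
\begin{equation}\label{eq:window}
 \lambda_1<\sigma_1<\lambda_2<\sigma_2
\end{equation}
for small $\eps$, and $\lambda_2/\lambda_1\to1$ as $\eps\downarrow0$.

\subsection{Nested spectral windows and completion of the proof}

We use the following standard continuity property.

\begin{lemma}\label{lem:continuity}
Let $\Omega\subset\R^d$ be a bounded open set with smooth boundary. Let
$\Omega^\delta\supset\Omega$ be smooth open sets, contained in a fixed
ball, with $|\Omega^\delta\setminus\Omega|\to0$ as $\delta\downarrow0$.
Then $\lambda_j(\Omega^\delta)\to\lambda_j(\Omega)$ and
$\sigma_j(\Omega^\delta)\to\sigma_j(\Omega)$ for every $j$.
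\end{lemma}

\begin{proof}
Extension by zero gives $\sigma_j(\Omega^\delta)\le\sigma_j(\Omega)$.
The first $j$ orthonormal eigenfields of $\Omega^\delta$, extended by
zero, are therefore bounded in $H^1(\R^d)$. Along a subsequence that
realizes $\liminf\sigma_j(\Omega^\delta)$, they converge weakly in $H^1$
and strongly in $L^2$. The limits are orthonormal and divergence free,
and they vanish almost everywhere outside $\Omega$. Since
$\partial\Omega$ is smooth, they belong to $\mathcal V(\Omega)$. Weak
lower semicontinuity on their span gives
$\sigma_j(\Omega)\le\liminf\sigma_j(\Omega^\delta)$. The scalar case is
the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Call a bounded smooth domain a \emph{block} if it satisfies
\eqref{eq:window} and is doubly connected (for $d=2$) or contractible
(for $d\ge3$). We first show that there are blocks with
$\lambda_2/\lambda_1$ arbitrarily close to one. For $d=2$, the rings
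themselves are such blocks.

For $d\ge3$, fix a small $\eps$ and close the ring by a thin sheet.
Choose a smooth function $G$ on $\R^2$ that equals
$\eps^2a(\theta)^2-(r-1)^2$ for $r\ge\frac12$ and is negative for
$r\le\frac12$. Then $\Omega_\eps=\{|z|^2<G\}$. Let $\zeta(r)$ be smooth,
with values in $[0,1]$, equal to one for $r\le1-\eps/2$ and to zero for
$r\ge1$. Put
\[
 G_\delta=G+\frac\zeta2\left(\sqrt{G^2+\delta^2}-G\right),\qquad
 \Omega^\delta=\{|z|^2<G_\delta\}\supset\Omega_\eps.
\]
The function $G_\delta$ is positive exactly on the topological disk
$\{r<1+\eps a(\theta)\}$, and it agrees with $G$ near the boundary of
that disk. Thus $\Omega^\delta$ is smooth and contractible. As
$\delta\downarrow0$, the positive part of $G_\delta$ converges uniformly
to that of $G$, so $|\Omega^\delta\setminus\Omega_\eps|\to0$.
Lemma~\ref{lem:continuity} now supplies the required blocks.

A dilation multiplies all Dirichlet and Stokes eigenvalues by the same
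factor. Every nonempty open interval in $(0,\infty)$ therefore contains
the interval $[\lambda_1,\lambda_2]$ of some block. Choose blocks
$R_1,\dots,R_k$ successively so that
\[
 [\lambda_1(R_{j+1}),\lambda_2(R_{j+1})]
 \subset\bigl(\sigma_1(R_j),\lambda_2(R_j)\bigr),\qquad1\le j<k.
\]
Together with \eqref{eq:window}, this gives
\[
 \lambda_1(R_1)<\sigma_1(R_1)<\lambda_1(R_2)<\cdots
 <\lambda_1(R_k)<\sigma_1(R_k)<\lambda_2(R_k),
\]
and also $\sigma_2(R_j)>\lambda_2(R_j)\ge\lambda_2(R_k)$ for every $j$.

Translate the blocks so that their projections onto the first coordinate
axis have disjoint closures, and let $R$ be their union. Each spectrum
of $R$ is the union of the corresponding spectra of the blocks. Hence
\[
 \lambda_j(R)=\lambda_1(R_j),\quad\sigma_j(R)=\sigma_1(R_j)
 \quad(1\le j\le k),\qquad\lambda_{k+1}(R)=\lambda_2(R_k),
\]
and $R$ satisfies \eqref{eq:interlace}.

Finally, join each pair of neighboring blocks by one thin tube and
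smooth the junctions. The added volume can be made arbitrarily small.
By Lemma~\ref{lem:continuity}, the finitely many strict inequalities
\eqref{eq:interlace} persist. The blocks are joined in a chain, so the
resulting domain has exactly $k$ holes when $d=2$ and is contractible
when $d\ge3$.
\end{proof}

\section{Symmetry and further questions}\label{sec:symmetry}

We need the non-strict form of Kelliher's inequality~\cite{Kelliher}.
The short proof below makes no assumption on the topology.

\begin{lemma}\label{lem:kelliher}
Every bounded planar Lipschitz domain satisfies $\lambda_k\le\sigma_k$
for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the first $k$ Stokes eigenfields, extended by
zero, and let $J$ be rotation through $\pi/2$. For $U,U'\in W$, the
Fourier transform of $U$ is perpendicular to the frequency vector, while
that of $JU'$ is parallel to it. Thus $W$ and $JW$ are orthogonal both
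in $L^2$ and in the Dirichlet form. The Rayleigh quotient is therefore
at most $\sigma_k$ on the $2k$-dimensional space $W\oplus JW$. The
$2k$th min--max value on $H_0^1(\Omega;\R^2)$ is $\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Take the center of the rotation $\mathcal R$ as the origin. The positive
first Dirichlet eigenfunction $u_1$ is invariant under $\mathcal R$. Let
$X$ be the first Stokes eigenspace, and define
\[
 M:X\to\R^2,\qquad M(U)=\int_\Omega u_1U\dd x.
\]
If $M(U)=0$ for some $U\ne0$, then both components of $U$ are orthogonal
to $u_1$, and $\sigma_1\ge\lambda_2$.

Otherwise $M$ is injective. The field
$x\mapsto\mathcal RU(\mathcal R^{-1}x)$ belongs to $X$ whenever $U$
does, and its image under $M$ is $\mathcal RM(U)$. Thus $M(X)$ is a
nonzero subspace invariant under $\mathcal R$. Since $m\ge3$, it is all
of $\R^2$. Hence $\sigma_1=\sigma_2$, and Lemma~\ref{lem:kelliher} gives
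$\sigma_1\ge\lambda_2$.

Now let $\Omega$ be a disk or a circular annulus. Let $\nu$ be its
lowest Dirichlet eigenvalue of angular order one, with eigenfunction
$f(r)\cos\theta$. The field $f(r)\tau$ is divergence free and has
Rayleigh quotient $\nu$, so $\sigma_1\le\nu$. It remains to check that
$\nu=\lambda_2$. Higher angular orders give larger eigenvalues. The
second radial eigenfunction $u$ has a critical radius in each of its two
nodal intervals, where the center counts as one in the case of the disk.
Between these radii, $u'(r)\cos\theta$ is a Dirichlet eigenfunction of
angular order one with the same eigenvalue as $u$. By domain
monotonicity, that eigenvalue is at least $\nu$. Thus
$\sigma_1\le\nu=\lambda_2$, and equality follows.
\end{proof}

Our planar construction uses one hole for each index at which
\eqref{eq:payne} fails. We do not know whether failure at a large index
is possible with a fixed number of holes. With no holes, the validity of
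\eqref{eq:payne} is exactly Payne's conjecture for simply connected
plates. We also do not know whether Theorem~\ref{thm:symmetric} holds
for $m=2$, or whether $\lambda_2\le\sigma_1$ holds on all convex domains
in dimension $d\ge3$.

\appendix
\section{Elementary identities for the Poisson kernel}\label{sec:poisson}

\begin{lemma}\label{lem:poisson}
Let $0<t<1$ and $s=P_t^{-1/2}$. Then
\[
 \mean{P_t}=1,\qquad\mean{P_t^2}=\frac{1+t^2}{1-t^2},\qquad
 s''=\frac{s^{-3}-s}4.
\]
\end{lemma}

\begin{proof}
The Fourier series $P_t=\sum_{j\in\mathbb Z}t^{|j|}e^{ij\theta}$ and
Parseval's identity give the two means. Next, write
\[
 s^2=\alpha-\beta\cos\theta,\qquad
 \alpha=\frac{1+t^2}{1-t^2},\qquad\beta=\frac{2t}{1-t^2}.
\]
Since $\alpha^2-\beta^2=1$,
\begin{align*}
 4s^3s''&=2s^2(s^2)''-\bigl((s^2)'\bigr)^2
 =2\beta\cos\theta\,(\alpha-\beta\cos\theta)-\beta^2\sin^2\theta\\
 &=\alpha^2-\beta^2-(\alpha-\beta\cos\theta)^2=1-s^4.\qedhere
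\end{align*}
\end{proof}

\begin{thebibliography}{9}

\bibitem{BL}
D.~Buoso and V.~Lotoreichik,
\emph{A note on the failure of Payne's inequality on manifolds with
boundary}, arXiv:2610.20097 (2026).

\bibitem{DE}
P.~Duclos and P.~Exner,
\emph{Curvature-induced bound states in quantum waveguides in two and
three dimensions}, Rev. Math. Phys. \textbf{7} (1995), 73--102.

\bibitem{EI}
A.~El Soufi and S.~Ilias,
\emph{Second eigenvalue of Schr\"odinger operators and mean curvature},
Comm. Math. Phys. \textbf{208} (2000), 761--770.

\bibitem{Friedlander}
L.~Friedlander,
\emph{Remarks on the membrane and buckling eigenvalues for planar
domains}, Mosc. Math. J. \textbf{4} (2004), 369--375.

\bibitem{FS}
L.~Friedlander and M.~Solomyak,
\emph{On the spectrum of the Dirichlet Laplacian in a narrow strip},
Israel J. Math. \textbf{170} (2009), 337--354.

\bibitem{Kelliher}
J.~P.~Kelliher,
\emph{Eigenvalues of the Stokes operator versus the Dirichlet Laplacian
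in the plane}, Pacific J. Math. \textbf{244} (2010), 99--132.

\bibitem{Payne}
L.~E.~Payne,
\emph{Inequalities for eigenvalues of membranes and plates},
J. Rational Mech. Anal. \textbf{4} (1955), 517--529.

\bibitem{Pinney}
E.~Pinney,
\emph{The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$},
Proc. Amer. Math. Soc. \textbf{1} (1950), 681.

\end{thebibliography}
\end{document}
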